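\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem*{Thm}{Theorem}
{\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\widetilde}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Existence of tensor hierarchy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tensor hierarchy algebra is a Lie superalgebra defined by generators and relations from a Kac-Moody algebra $\fg$ and a dominant weight $\lambda$. For infinite-dimensional $\fg$ it was not known in general whether these relations are consistent. We settle the question for all symmetric Cartan matrices: the algebra is either zero or contains $\fg$, and a simple inequality tells which. In particular, it exists for every simply laced $\fg$ and every $\lambda\ne0$. The proof realizes the generators in a lattice vertex superalgebra. We show that the additional quadratic relations used in extended geometry can be imposed for a class of algebras containing all very extended simply laced ones. We also disprove a conjecture of Cederwall and Palmkvist saying that these relations always hold automatically.
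\end{abstract}
\maketitle

\section{Introduction}

\subsection{Generalities}

\subsubsection{}
Tensor hierarchy algebras were introduced by J.~Palmkvist~\cite{P} in connection with gauged supergravity. They generalize the Lie superalgebras $W(n)$ and $S(n)$ of Cartan type, and are attached to a pair $(\fg,\lambda)$ consisting of a Kac-Moody algebra and a dominant integral weight. The superalgebra $W(n)$ corresponds to $\mathfrak{sl}_n$ and its first fundamental weight.

The definition which makes sense for an arbitrary pair is due to L.~Carbone, M.~Cederwall and J.~Palmkvist~\cite{CCP}; we use its general form given in~\cite{CP4}. One adds an odd node $0$ to the Dynkin diagram of $\fg$, and replaces the Chevalley generator $f_0$ with a family of generators $f_{0c}$. Generators and relations define a $\bZ$-graded Lie superalgebra $\wt W$. The tensor hierarchy algebra $W$ is its quotient by the largest graded ideal which is zero in degrees $-1,0,1$.

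\subsubsection{}
For a Kac-Moody algebra the consistency of the defining relations is proven together with the triangular decomposition. The algebra $\wt W$ has no such decomposition, since the $e_i$ do not commute with the $f_{0c}$. Thus, nothing obvious prevents $\wt W$ from being zero. This is pointed out in the introduction to~\cite{CP4} as a difficulty of the definition for infinite-dimensional $\fg$. In this paper we determine when it happens.

\subsection{Existence}
Let $A=(A_{ij})$ be the Cartan matrix of $\fg$ and $\lambda_i$ the Dynkin labels of $\lambda\neq 0$. Consider the condition
\begin{equation}\label{eq:star}
\lambda_j+A_{jk}\ge 0\quad\text{whenever } \lambda_j\ne0,\ \lambda_k=0.\tag{$*$}
\end{equation}

\begin{Thm}
Let $A$ be symmetric. If \eqref{eq:star} fails, then $\wt W=0$. If \eqref{eq:star} holds, then $\fg$ embeds into $\wt W$ and into $W$, and $\wt W$ has a quotient which contains $\fg$ and has finite-dimensional root spaces.
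\end{Thm}

See~\ref{prp:collapse} and~\ref{thm:main}. The condition is empty in the simply laced case, which is the setting of~\cite{CCP,CP1}. For a symmetrizable matrix it is still necessary, and we prove existence when the nonzero labels of $\lambda$ are large enough, see~\ref{thm:folded}.

\subsection{Quadratic relations}
In~\cite{CP1,CP2} the relations $[f_{0c},f_{0d}]=0$ are included in the definition. They are omitted in~\cite{CP4}, where it is conjectured (in the remark following the definition of $W$ in Section~2.2) that they hold in $W$ anyway. We prove two results about them.

First, they can be imposed, without losing $\fg$, under a positivity condition on the diagram with one node deleted, see~\ref{thm:quad}. This covers all affine, over-extended, very extended and further extended simply laced algebras, with $\lambda$ the fundamental weight of the last added node.

Second, the conjecture is false. A simply laced counterexample of rank six is given in~\ref{thm:counter}.

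\subsection{The realization}
In the Cartan matrix defining $\wt W$ the odd node is isotropic. We assign to it instead a lattice vector $\alpha_0$ of square one. In the lattice vertex superalgebra the vectors $\pm\alpha_0$ then give a pair of free fermions $\psi,\theta$, and we put
$$e_0=\psi,\qquad f_{0c}=h_c\,\theta .$$
The conformal weight is shifted so that $\psi$ has weight one and $\theta$ has weight zero. Most of the defining relations hold because there are no vectors of weight one where their left-hand sides should lie.

\subsection{Comment on earlier work}
For finite-dimensional $\fg$ tensor hierarchy algebras are constructed in~\cite{P}. A construction from local algebras with restricted associativity is given in~\cite{CP3,CP4}. It is shown in~\cite{CP4} to give $W$ for simple finite-dimensional $\fg$ and a fundamental weight with Coxeter label one. For the series $E_n$, including $n\ge9$, and the weight at the end of the long arm, a tensor hierarchy algebra was constructed in~\cite{BKPPS} from a local Lie superalgebra in a $\mathfrak{gl}_n$-covariant grading. Over-extended algebras are studied in~\cite{CP2}. We know of no earlier existence result for a general infinite-dimensional $\fg$.

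Embedding a Kac-Moody algebra into the Lie algebra of a lattice vertex algebra goes back to I.~Frenkel~\cite{F} and R.~Borcherds~\cite{B}. For $E_n$, $n\le8$, our odd lattice is, up to sign, the Picard lattice of a del Pezzo surface; it was related to Borcherds superalgebras in~\cite{HJP}. The nonzero value of $[f_{0c},f_{0d}]$ in our realization comes from a double contraction, like the anomaly for vector fields in~\cite{MSV}. The grading used in Section~\ref{sec:quad} is, for $E_n$, the one used in~\cite{BKPPS}.

\subsection{}
Two cases of the existence problem remain open: nonsymmetric matrices with small labels $\lambda_j$, and the presentation with quadratic relations when the positivity condition fails.

\section{Setup}

All vector spaces are over $\bC$.

\subsection{Generators and relations}

\subsubsection{}
Let $A=(A_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. We denote by $\fg$ the derived Kac-Moody algebra of $A$. By the Gabber-Kac theorem (\cite{K}, Thm.~9.11) it is defined by the Chevalley and Serre relations. A nonzero ideal of $\fg$ graded by the root lattice has a nonzero intersection with the Cartan subalgebra.

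Fix nonnegative integers $\lambda_i$, $i\in I$, not all zero, and put
$$J=\{j\in I\mid \lambda_j\ne0\},\quad K=I\setminus J,\quad \hat I=\{0\}\sqcup I,\quad \hat K=\{0\}\sqcup K.$$
Extend $A$ to a matrix $B=(B_{ab})_{a,b\in\hat I}$ with $B_{00}=0$, $B_{i0}=-\lambda_i$, and with arbitrary entries $B_{0i}$ such that $B_{0i}=0$ iff $\lambda_i=0$. In~\cite{CP4} the entries $B_{0i}$ are determined by an invariant form on $\fg$, and $A$, $B$ are assumed invertible; we do not need this.

\begin{dfn}\label{dfn:W}
The Lie superalgebra $\wt W$ has even generators $e_i,f_i$ ($i\in I$), $h_a$ ($a\in\hat I$), and odd generators $e_0$, $f_{0c}$ ($c\in\hat K$). The relations are as follows, with $a,b\in\hat I$, $i,i'\in I$, $j\in J$, $k,l\in K$, $c\in\hat K$.
\begin{itemize}
\item[(R1)] $[h_a,h_b]=0$, $[h_a,e_b]=B_{ab}e_b$, $[h_a,f_i]=-B_{ai}f_i$, $[e_b,f_i]=\delta_{bi}h_i$.
\item[(R2)] $(\ad e_i)^{1-B_{ib}}e_b=0$ for $b\ne i$, $(\ad f_i)^{1-B_{ii'}}f_{i'}=0$ for $i'\ne i$, and $[e_0,e_0]=0$.
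\item[(R3)] $[e_0,f_{0c}]=h_c$, $[h_a,f_{0c}]=-B_{a0}f_{0c}$.
\item[(R4)] $[e_k,[f_l,f_{0c}]]=\delta_{kl}B_{cl}f_{0k}$, $(\ad e_k)^2f_{0c}=(\ad f_k)^2f_{0c}=0$.
\item[(R5)] $[e_j,f_{0c}]=0$, $(\ad f_j)^{1+\lambda_j}f_{0c}=0$, $[e_j,[e_k,f_{0c}]]=0$.
\end{itemize}
\end{dfn}

This is the presentation of~\cite{CP4}, Section~2.2. The Serre relations for $\ad e_0$ listed there follow from (R2), since $(\ad e_0)^2=0$.

\subsubsection{}
Let $L=\bigoplus_{a\in\hat I}\bZ\alpha_a$. The algebra $\wt W$ is $L$-graded, with $e_a$, $f_i$, $f_{0c}$ in the components $\alpha_a$, $-\alpha_i$, $-\alpha_0$. We call the components of this grading {\sl root spaces}. The {\sl degree} $\deg\beta$ of $\beta\in L$ is the coefficient of $\alpha_0$, and the {\sl local part} of $\wt W$ is the sum of its components of degrees $-1,0,1$.

The tensor hierarchy algebra $W$ is the quotient of $\wt W$ by the largest $\bZ$-graded ideal having zero intersection with the local part.

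The algebra $\wt S$ is defined by omitting the generators $h_0,f_{00}$ and the relations containing them, and $S$ is its similar quotient. Since $\wt S$ maps to $\wt W$, whenever $\fg$ embeds into $\wt W$ it also embeds into $\wt S$, $S$ and $W$.

\subsection{A necessary condition}

\begin{prp}\label{prp:collapse}
If $\lambda_j+A_{jk}<0$ for some $j\in J$, $k\in K$, then $\wt W=0$.
\end{prp}
\begin{proof}
The derivation $\ad f_j$ is nilpotent on each generator, so it is locally nilpotent. Put $y=[e_k,f_{0k}]$ and $n=\lambda_j+A_{jk}<0$. Then $[e_j,y]=0$ and $[h_j,y]=ny$, so
$$[e_j,(\ad f_j)^my]=m(n-m+1)(\ad f_j)^{m-1}y.$$
The coefficient is nonzero for $m\ge1$. Therefore $y=0$. Since $[e_0,e_k]=0$, we get
$$0=[e_0,y]=[e_k,h_k]=-2e_k.$$
Hence $h_k=0$. As $A_{kj}\ne0$, this gives $e_j=0$ and $h_j=0$. As $\lambda_j\neq0$, we get $e_0=f_{0c}=0$, so $h_c=0$ for all $c\in\hat K$. From $h_0=0$ we deduce $e_i=0$, and so $h_i=0$, for all $i\in J$. Now all $h_a$ vanish, and so do all generators.
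\end{proof}

\subsection{A vertex superalgebra}\label{ss:V}
From now on, except in~\ref{ss:folding}, the matrix $A$ is symmetric.

\subsubsection{}
Define a symmetric form on $L$ by
$$(\alpha_i,\alpha_{i'})=A_{ii'},\qquad(\alpha_0,\alpha_i)=-\lambda_i,\qquad(\alpha_0,\alpha_0)=1.$$
It may be degenerate. Extend it to $L\oplus L^*$, where $L^*=\Hom(L,\bZ)$, by the natural pairing of $L^*$ with $L$ and by zero on $L^*\times L^*$. This is a nondegenerate integral lattice. Put $\fh=\bC\otimes(L\oplus L^*)$.

Let $V$ be the subalgebra of the lattice vertex superalgebra of $L\oplus L^*$ spanned by the vectors
\begin{equation}\label{eq:basis}
h^1_{(-n_1)}\cdots h^s_{(-n_s)}e^\beta,\qquad h^t\in\fh,\ n_t>0,\ \beta\in L.
\end{equation}
We call $\beta$ the {\sl momentum} of this vector, and $\deg\beta$ its degree. Its parity is $(\beta,\beta)\equiv\deg\beta\pmod 2$. The vacuum is $\vac=e^0$. We identify $h\in\fh$ with $h_{(-1)}\vac$, and write $u(z)=\sum u_{(n)}z^{-n-1}$ for the field of $u\in V$.

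\subsubsection{}\label{sss:facts}
We use the following standard facts, see~\cite{K2}, Chapters~4 and~5.
\begin{itemize}
\item[1.] One has $h_{(0)}e^\beta=(h,\beta)e^\beta$, $h_{(n)}e^\beta=0$ for $n>0$, and
$$[h_{(m)},h'_{(n)}]=m\delta_{m,-n}(h,h'),\qquad [h_{(m)},e^\beta_{(n)}]=(h,\beta)e^\beta_{(m+n)}.$$
\item[2.] One has
$$e^\beta_{(n)}e^\gamma=\begin{cases}
0&\text{if } n\ge-(\beta,\gamma),\\
\pm e^{\beta+\gamma}&\text{if } n=-(\beta,\gamma)-1,\\
\pm\beta_{(-1)}e^{\beta+\gamma}&\text{if } n=-(\beta,\gamma)-2.
\end{cases}$$
\item[3.] The field of $h_{(-1)}u$ is $h(z)_+u(z)+u(z)h(z)_-$, where $h(z)_-=\sum_{n\ge0}h_{(n)}z^{-n-1}$ and $h(z)_+=h(z)-h(z)_-$.
\item[4.] The translation operator $Tu=u_{(-2)}\vac$ satisfies $Te^\beta=\beta_{(-1)}e^\beta$ and $(Tu)_{(0)}=0$. Also, $u_{(-1)}\vac=u$ and $u_{(n)}\vac=0$ for $n\ge0$.
\item[5.] One has $[u_{(0)},v_{(n)}]=(u_{(0)}v)_{(n)}$. The formula $[u,v]=u_{(0)}v$ makes $V/TV$ a Lie superalgebra acting on $V$.
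\end{itemize}

\subsubsection{The weight}
Put
$$\Delta(\beta)=\frac{(\beta,\beta)+\deg\beta}{2}\in\bZ,$$
so that
\begin{equation}\label{eq:Delta}
\Delta(\beta+\gamma)=\Delta(\beta)+\Delta(\gamma)+(\beta,\gamma),
\end{equation}
$\Delta(\pm\alpha_i)=\Delta(\alpha_0)=1$ and $\Delta(-\alpha_0)=0$.

We define the {\sl weight} of the vector~\eqref{eq:basis} as $\Delta(\beta)+\sum n_t$, and denote by $V^d$ the component of weight $d$. The weight differs from the usual conformal weight by an additive function of the momentum. Therefore $u_{(n)}v\in V^{d+d'-n-1}$ for $u\in V^d$, $v\in V^{d'}$. Thus,
$$P=V^1/TV^0$$
is an $L$-graded Lie superalgebra, and its action on $V$ preserves the weight. Its components $P_\beta$ are finite-dimensional, and
\begin{equation}\label{eq:Pbeta}
P_\beta=\begin{cases}
0&\text{if }\Delta(\beta)>1,\\
\bC e^\beta\ne 0&\text{if }\Delta(\beta)=1,\\
\{h_{(-1)}e^\beta\}\cong\fh/\bC\beta&\text{if }\Delta(\beta)=0.
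\end{cases}
\end{equation}
In particular, the component of momentum zero is $\fh$.

\section{Realization of the generators}

\subsection{The generators}

\subsubsection{}
Define the following elements of $V$.
\begin{itemize}
\item $h_i=\alpha_i$ for $i\in I$, and $h_0\in\bC\otimes L^*$ is given by $(h_0,\alpha_b)=B_{0b}$. Then $(h_a,\alpha_b)=B_{ab}$ for all $a,b\in\hat I$. Since $h_0\neq0$, the $h_a$ are linearly independent.
\item $e_i=e^{\alpha_i}$ and $f_i=\pm e^{-\alpha_i}$, with the sign chosen so that $(e_i)_{(0)}f_i=h_i$.
\item $e_0=\psi=e^{\alpha_0}$ and $\theta=\pm e^{-\alpha_0}$, with the sign chosen so that $\psi_{(0)}\theta=\vac$.
\end{itemize}
All of them have weight one, except for $\theta$, which has weight zero. For $x\in V^1$ put
$$x^\sharp=x_{(-1)}\theta\in V^1.$$
Let $\fh^\circ\subset\fh$ be the orthogonal complement of $\alpha_0$. It contains $h_c$ for all $c\in\hat K$. We set
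$$f_{0c}=h_c^\sharp.$$

\begin{lem}\label{lem:sharp}
Let $h,h'\in\fh^\circ$.
\begin{itemize}
\item[1.] $\psi_{(0)}h^\sharp=h$.
\item[2.] $y_{(0)}x^\sharp=(y_{(0)}x)^\sharp$ for $x\in V^1$ and $y=e_k$ or $f_k$, $k\in K$.
\item[3.] If $\gamma\in L$ satisfies $(h,\gamma)=0$ and $(\alpha_0,\gamma)\le0$, then
$$(h^\sharp)_{(0)}\,h'_{(-1)}e^\gamma=(h,h')\,\theta_{(-2)}e^\gamma.$$
\end{itemize}
\end{lem}
\begin{proof}
The modes of $h$ and $h'$ commute with those of $\psi$ and $\theta$. Hence $\psi_{(0)}h_{(-1)}\theta=h_{(-1)}\vac$, which is Claim~1. Claim~2 follows from~\ref{sss:facts}(5), since $(\alpha_k,\alpha_0)=0$ implies $y_{(0)}\theta=0$.

The field of $h^\sharp$ is $h(z)\theta(z)$. Its value on $h'_{(-1)}e^\gamma$ is
$$(h,h')z^{-2}\theta(z)e^\gamma+h(z)_+h'_{(-1)}\theta(z)e^\gamma.$$
Since $(-\alpha_0,\gamma)\ge0$, the series $\theta(z)e^\gamma$ has no negative powers of $z$. Taking the residue we get Claim~3.
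\end{proof}

\subsection{Symmetric matrices}

\begin{thm}\label{thm:main}
Let $A$ be symmetric and let \eqref{eq:star} hold. The elements defined above give a homomorphism of $L$-graded Lie superalgebras $\varphi:\wt W\to P$. It is injective on the span of the $h_a$, and its composition with $\fg\to\wt W$ is injective. The image $X$ of $\varphi$ has finite-dimensional root spaces, and each root $\beta$ of $X$ satisfies $(\beta,\beta)+\deg\beta\le2$.
\end{thm}
\begin{proof}
An element $h\in\fh$ acts on $P_\beta$ by the scalar $(h,\beta)$. This gives the relations in (R1) and (R3) describing the action of the $h_a$. The relation $[e_i,f_i]=h_i$ holds by construction, and $[e_0,f_{0c}]=h_c$ is~\ref{lem:sharp}(1).

By~\ref{sss:facts} we have in $V$
$$(f_l)_{(0)}h_c=B_{cl}f_l,\qquad (e_k)_{(0)}f_l=\delta_{kl}h_k.$$
Together with~\ref{lem:sharp}(2) this gives the first relation in (R4).

Each of the remaining relations asserts that a certain element of $P_\beta$ vanishes. We list the momenta $\beta$ and the values $\Delta(\beta)$ computed by~\eqref{eq:Delta}.
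$$\begin{array}{l|l|l}
\text{element}&\beta&\Delta(\beta)\\ \hline
{[e_b,f_i]},\ b\ne i&\alpha_b-\alpha_i&2-B_{ib}\\
(\ad e_i)^me_b,\ m=1-B_{ib}&\alpha_b+m\alpha_i&1+m\\
(\ad f_i)^mf_{i'},\ m=1-B_{ii'}&-\alpha_{i'}-m\alpha_i&1+m\\
{[e_0,e_0]}&2\alpha_0&3\\
(\ad e_k)^2f_{0c},\ (\ad f_k)^2f_{0c}&\pm2\alpha_k-\alpha_0&4\\
{[e_j,f_{0c}]}&\alpha_j-\alpha_0&1+\lambda_j\\
(\ad f_j)^{1+\lambda_j}f_{0c}&-(1+\lambda_j)\alpha_j-\alpha_0&1+\lambda_j\\
{[e_j,[e_k,f_{0c}]]}&\alpha_j+\alpha_k-\alpha_0&2+\lambda_j+A_{jk}
\end{array}$$
In all cases $\Delta(\beta)>1$; in the last row this is precisely~\eqref{eq:star}. By~\eqref{eq:Pbeta} the relations hold.

The $h_a$ are linearly independent in the momentum zero component $\fh$ of $P$. The kernel of $\fg\to P$ is therefore a graded ideal not meeting the Cartan subalgebra, so it is zero. The last claim holds since it holds for $P$.
\end{proof}

\subsubsection{The Weyl group}\label{sss:weyl}
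Since $\Delta(\beta+m\alpha_i)\to\infty$ as $m\to\pm\infty$, the operators $\ad e_i$, $\ad f_i$ are locally nilpotent on $P$. The Weyl group of $\fg$ acts on $L$ by $s_i\beta=\beta-(\beta,\alpha_i)\alpha_i$, preserving $\Delta$. For any $L$-graded $\fg$-submodule $Z\subset P$ the operator $\exp(\ad f_i)\exp(-\ad e_i)\exp(\ad f_i)$ carries $Z_\beta$ onto $Z_{s_i\beta}$. In particular, if $\Delta(\beta)=1$ and $e^\beta\in Z$, then $e^{w\beta}\in Z$ for all $w$ in the Weyl group.

\subsection{Symmetrizable matrices}\label{ss:folding}
In this subsection $A$ is symmetrizable. Choose positive integers $n_i$ with $n_{i'}A_{ii'}=n_iA_{i'i}$. For $j\in J$ let $m_j$ be the largest of the numbers $1$ and $-A_{jk}$, $k\in K$.

\begin{thm}\label{thm:folded}
If $\lambda_j\ge n_jm_j$ for all $j\in J$, then the $h_a$ are linearly independent in $\wt W$, and $\fg$ embeds into $\wt W$.
\end{thm}
\begin{proof}
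We use the usual unfolding. Let $\bar I=\bigsqcup_{i\in I}\bar I_i$ with $|\bar I_i|=n_i$. There is a symmetric generalized Cartan matrix $\bar A$ on $\bar I$ such that distinct nodes of one $\bar I_i$ are not joined, and
$$\sum_{v\in\bar I_i}\bar A_{vw}=A_{ii'}\quad\text{for } w\in\bar I_{i'}.$$
Indeed, each off-diagonal block has to be a nonpositive integer matrix with prescribed row and column sums, and the two totals agree by the choice of the $n_i$.

Put $\bar\lambda_v=0$ for $v$ over $K$. For $j\in J$ choose integers $\bar\lambda_v\ge m_j$, $v\in\bar I_j$, with sum $\lambda_j$. Put $\bar B_{0v}=B_{0i}$ for $v\in\bar I_i$. Since $\bar A_{vw}\ge A_{jk}$ for $v\in\bar I_j$, $w\in\bar I_k$, the pair $(\bar A,\bar\lambda)$ satisfies~\eqref{eq:star}. In its Lie superalgebra $P$ keep $e_0,h_0$, and set
$$e_i=\sum_{v\in\bar I_i}e_v,\quad f_i=\sum_{v\in\bar I_i}f_v,\quad h_i=\sum_{v\in\bar I_i}h_v,\quad f_{0c}=h_c^\sharp.$$
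The relations (R1), (R3), $[e_0,e_0]=0$, and the first and the last relations of (R5) follow by summation. In $V$ we have
$$(e_k)_{(0)}(f_l)_{(0)}h_c=\delta_{kl}B_{cl}h_k,\qquad (e_k)_{(0)}^2h_c=(f_k)_{(0)}^2h_c=0,$$
so (R4) follows from~\ref{lem:sharp}(2).

The operators $\ad e_i$, $\ad f_i$ are sums of commuting locally nilpotent operators, so $P$ is an integrable module over each $\mathfrak{sl}_2=\langle e_i,h_i,f_i\rangle$. In such a module a highest (lowest) vector of weight $m$ (resp., $-m$) is killed by $f_i^{m+1}$ (resp., $e_i^{m+1}$). This gives the remaining relations. We conclude as in~\ref{thm:main}.
\end{proof}

\section{Imposing the quadratic relations}\label{sec:quad}

In this section $A$ is symmetric and \eqref{eq:star} holds.

\subsection{The relations}

\subsubsection{}
For $h=\sum_{c\in\hat K}t_ch_c$ we write $h^\sharp=\sum t_cf_{0c}$ also in $\wt W$. Consider the following relations, where $h,h'$ lie in the span of the $h_c$, $c\in\hat K$.
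\begin{itemize}
\item[(Q1)] $[h^\sharp,h'^\sharp]=0$.
\item[(Q2)] $[h^\sharp,[f_j,h'^\sharp]]=0$ if $\lambda_j=1$ and $(h,\alpha_j)=(h',\alpha_j)=0$.
\end{itemize}
The first family is the one imposed in~\cite{CP1}. Relations of both kinds occur in the presentation of $W(n)$ in~\cite{CCP}.

\subsubsection{}
They do not hold in $P$. By~\ref{lem:sharp}(3) with $\gamma=-\alpha_0$,
\begin{equation}\label{eq:Q1}
[h^\sharp,h'^\sharp]=(h,h')\,\theta_{(-2)}\theta.
\end{equation}
In the situation of (Q2) we have $(f_j)_{(0)}h'^\sharp=h'_{(-1)}\theta'$, where
$$\theta'=(f_j)_{(0)}\theta=\pm e^{-\alpha_0-\alpha_j}.$$
Since $(\alpha_0,\alpha_0+\alpha_j)=0$, the same lemma gives
\begin{equation}\label{eq:Q2}
[h^\sharp,[f_j,h'^\sharp]]=(h,h')\,\theta_{(-2)}\theta'.
\end{equation}
We will show that under a positivity condition these elements generate a small ideal.

\begin{dfn}\label{dfn:positive}
A node $p\in I$ is {\sl positive} if the form is positive definite on $L_p=\bigoplus_{a\in\hat I\setminus\{p\}}\bZ\alpha_a$.
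\end{dfn}

\begin{thm}\label{thm:quad}
Assume that there is a positive node. Then $X$ has an ideal which lies in degrees $\le-2$ and contains the elements \eqref{eq:Q1} and \eqref{eq:Q2}. Consequently, the $h_a$ are linearly independent in the quotient of $\wt W$ by {\rm(Q1)} and {\rm(Q2)}, and $\fg$ embeds into this quotient.
\end{thm}

The proof occupies~\ref{ss:level0} and~\ref{ss:ideal}.

\subsubsection{Examples}
Take the untwisted affine diagram of a finite ADE diagram, attach a chain of any length to its affine node $p$, and let $\lambda$ be the fundamental weight of the free end of the chain (of $p$, if the chain is empty). Then $L_p$ is the orthogonal sum of a standard lattice $\bZ^m$ and the finite root lattice, so $p$ is positive. Condition \eqref{eq:star} holds in all these cases except for $A_1^{(1)}$ with the empty chain.

The node $p$ is also positive if $\lambda$ is a multiple of the fundamental weight of $p$ and $I\setminus\{p\}$ is of finite type.

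\subsection{Level zero}\label{ss:level0}
Fix a positive node $p$. The {\sl level} of $\beta\in L$ is the coefficient of $\alpha_p$.

\begin{lem}\label{lem:lattice}
There is an orthogonal decomposition $L_p=\bigoplus_{t=1}^m\bZ\eps_t\oplus Q'$ where the $\eps_t$ are orthonormal vectors of degree one, each $\eps_t$ is a sum of some $\alpha_a$ with $a\ne p$, and $Q'$ is spanned by some $\alpha_i$ with $i\in I\setminus\{p\}$.
\end{lem}
\begin{proof}
Put $\eps_1=\alpha_0$. Assume we have found distinct nodes $i_1,\dots,i_{s-1}\in I\setminus\{p\}$ such that the vectors $\eps_t=\alpha_0+\alpha_{i_1}+\dots+\alpha_{i_{t-1}}$, $t\le s$, are orthonormal. Let $i$ be another node of $I\setminus\{p\}$. The integers $(\alpha_i,\eps_t)$ are nonpositive and do not increase with $t$. Since $\alpha_i$ is not in the span of the $\eps_t$, positivity gives $\sum_t(\alpha_i,\eps_t)^2<2$. Therefore $(\alpha_i,\eps_t)=0$ for $t<s$, and $(\alpha_i,\eps_s)$ is $0$ or $-1$.

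If the value $-1$ occurs for some $i$, then $\eps_{s+1}=\eps_s+\alpha_i$ extends the orthonormal system. Otherwise we stop, and let $Q'$ be spanned by the remaining $\alpha_i$.
\end{proof}

\subsubsection{}
For $\beta=\sum n_t\eps_t+\beta'$ with $\beta'\in Q'$ we have
\begin{equation}\label{eq:Delta0}
\Delta(\beta)=\sum_t\frac{n_t(n_t+1)}2+\frac{(\beta',\beta')}2,\qquad\deg\beta=\sum_tn_t.
\end{equation}
All summands of $\Delta(\beta)$ are nonnegative. Denote by $\fl$ the level zero part of $P$, and by $\Lambda$ the level zero part of $V^0$. Then $\fl$ is a Lie superalgebra and $\Lambda$ is an $\fl$-module containing $\theta$. For spaces graded by the degree, subscripts such as $>0$ or $<0$ will refer to this grading.

\begin{lem}\label{lem:level0}$ $
\begin{itemize}
\item[1.] $\Lambda=\bC\vac\oplus\Lambda_{<0}$, and $e_p$ annihilates $\Lambda$.
\item[2.] $\fl_{>0}$ is spanned by the $e^{\eps_t}$, and $[\fl_{>0},f_p]=0$.
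\end{itemize}
\end{lem}
\begin{proof}
By~\eqref{eq:Delta0}, $\Lambda$ is spanned by the vectors $e^\beta$ with $\beta'=0$ and all $n_t\in\{0,-1\}$. If $\Delta(\beta)\le1$ and $\deg\beta>0$, then exactly one $n_t$ equals $1$, the others are $0$, and $\beta'=0$. Finally, $(\alpha_p,\eps_t)\le0$ by~\ref{lem:lattice}, so both vanishing claims follow from~\ref{sss:facts}(2).
\end{proof}

\subsection{The ideal}\label{ss:ideal}

\subsubsection{}
Let $U_+$ and $U_-$ be the $\fl$-submodules of $P$ generated by $e_p$ and by $f_p$. They lie in levels $1$ and $-1$. Let $N_\pm$ be the subalgebra generated by $U_\pm$.

We have $[\fl,N_\pm]\subset N_\pm$ and $[U_+,U_-]\subset\fl$. Induction on the level gives $[U_\pm,N_\mp]\subset\fl+N_\mp$. Hence
$$Y=N_-\oplus\fl\oplus N_+$$
is stable under $\ad\fl$ and $\ad U_\pm$, so it is the subalgebra generated by $\fl$ and $U_\pm$. All generators of $X$ other than $e_p,f_p$ have level zero. Thus, $X\subset Y$.

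\begin{lem}\label{lem:O}
The $Y$-submodule $O\subset V^0$ generated by $\Lambda$ satisfies $O=\bC\vac\oplus O_{<0}$.
\end{lem}
\begin{proof}
The annihilator of $\Lambda$ in $P$ is a subalgebra normalized by $\fl$. It contains $e_p$, so it contains $N_+$. By the PBW theorem $O=U(N_-)\Lambda$.

By the PBW theorem for $\fl$ and~\ref{lem:level0}(2), $U_-=U(\fl_{\le0})f_p$. So $U_-$, and therefore $N_-$, lies in degrees $\le0$. Since $N_-$ annihilates $\vac$, we get $O=\bC\vac+U(N_-)\Lambda_{<0}$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:quad}}
Let $\cO\subset V$ be the span of the vectors
\begin{equation}\label{eq:monomial}
u^1_{(n_1)}\cdots u^s_{(n_s)}\vac,\qquad s\ge0,\ n_t\in\bZ,
\end{equation}
where the $u^t\in O_{<0}$ are homogeneous with respect to the degree. It is graded by the degree and by the weight. It is stable under $Y$ by~\ref{sss:facts}(5) and~\ref{lem:O}, since $\vac_{(n)}$ is a scalar operator. Let $\fa$ be the image of $\cO\cap V^1$ in $P$. Then $[Y,\fa]\subset\fa$.

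The vector~\eqref{eq:monomial} has degree at most $-s$. For $s=0$ it has weight zero. For $s=1$ it has weight one only if it equals $u^1_{(-2)}\vac=Tu^1$, and this is zero in $P$. Hence $\fa$ lies in degrees $\le-2$.

The vectors $\theta$ and $\theta'=(f_j)_{(0)}\theta$ belong to $O_{<0}$. So $\fa$ contains $\theta_{(-2)}\theta$ and $\theta_{(-2)}\theta'$, and $X\cap\fa$ is the required ideal. The algebra $X/(X\cap\fa)$ satisfies (Q1), (Q2) and has the same local part as $X$. The last claim now follows from~\ref{thm:main}.\qed

\section{A counterexample}

\subsection{}
The conjecture in~\cite{CP4} predicts that (Q1) holds in $W$. Equivalently, the ideal of $\wt W$ generated by the elements $[f_{0c},f_{0d}]$ should have zero intersection with the local part.

\subsubsection{}
Let $I=\{1,\dots,6\}$, and let $A$ be the simply laced matrix whose diagram has the edges
$$12,\quad 23,\quad 34,\quad 45,\quad 56,\quad 64.$$
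This is the triangle $A_2^{(1)}$ with a chain of three nodes attached. Take $\lambda_2=1$, $\lambda_i=0$ for $i\ne2$, and $B_{0i}=-\lambda_i$. The determinants of $A$, of its submatrix on $K$, and of $B$ are $-9$, $-6$ and $6$, so the invertibility assumptions of~\cite{CP4} are fulfilled.

\begin{thm}\label{thm:counter}
For this pair $(\fg,\lambda)$ the ideal of $\wt W$ generated by $[f_{01},f_{01}]$ has nonzero components in degrees $-1$ and $0$. In particular, $[f_{01},f_{01}]\ne0$ in $W$.
\end{thm}
\begin{proof}
It suffices to prove the first claim for the ideal $Z$ of $X$ generated by $[f_{01},f_{01}]$. Put $\omega=-\alpha_0$ and
\begin{gather*}
\mu=s_1s_2\omega=\omega-\alpha_2-\alpha_1,\qquad
\nu=s_3s_2\omega=\omega-\alpha_2-\alpha_3,\\
\delta=\alpha_4+\alpha_5+\alpha_6.
\end{gather*}
One has
$$(\mu,\mu)=(\nu,\nu)=1,\quad(\mu,\nu)=-1,\quad(\delta,\delta)=(\delta,\mu)=0,\quad(\delta,\nu)=1.$$

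1. We first list some elements of $X$ and of $Z$, using~\ref{sss:weyl}. Since $e^{-\omega}=e_0\in X$, we have $e^{-\mu},e^{-\nu}\in X$. The element $[e_5,f_{05}]=-2e_5^\sharp$ is a nonzero multiple of $e^{\omega+\alpha_5}$, and
$$s_4s_3s_2s_6(\omega+\alpha_5)=s_4(\nu+\alpha_5+\alpha_6)=\nu+\delta.$$
Hence $e^{\nu+\delta}\in X$. By~\eqref{eq:Q1}, $[f_{01},f_{01}]=\pm2e^{2\omega}$, so $e^{2\mu}\in Z$.

2. Since $(-\nu,\nu+\delta)=-2$, the algebra $X$ contains
$$[e^{-\nu},e^{\nu+\delta}]=\pm\nu_{(-1)}e^\delta.$$
As $(\delta,2\mu)=0$, the series $e^\delta(z)e^{2\mu}$ has no negative powers of $z$, and its constant term is $\pm e^{\delta+2\mu}$. By~\ref{sss:facts}(3),
$$[\nu_{(-1)}e^\delta,e^{2\mu}]=\pm(\nu,2\mu)\,e^{\delta+2\mu}=\pm2e^{\delta+2\mu}.$$
Thus, $e^{\delta+2\mu}\in Z$.

3. Since $(-\mu,\delta+2\mu)=-2$, the ideal $Z$ contains
$$[e^{-\mu},e^{\delta+2\mu}]=\pm\mu_{(-1)}e^{\delta+\mu}.$$
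Here $\Delta(\delta+\mu)=0$ and $\mu\notin\bC(\delta+\mu)$. By~\eqref{eq:Pbeta} this is a nonzero element of degree $-1$.

4. Finally, $(-\nu,\delta+\mu)=0$, so \ref{sss:facts}(1),(2) give
$$[e^{-\nu},\mu_{(-1)}e^{\delta+\mu}]=(\mu,\nu)\,e^{-\nu}_{(-1)}e^{\delta+\mu}=\pm e^{\delta+\mu-\nu}.$$
Since $\Delta(\delta+\mu-\nu)=1$, this is a nonzero element of $Z$ of degree $0$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:counter} shows that imposing (Q1) changes the local part of $\wt W$. We do not claim that it makes the algebra zero.
\end{rem}

\begin{thebibliography}{BKPPS}

\bibitem[B]{B} R.~Borcherds, Vertex algebras, Kac-Moody algebras, and the Monster, Proc. Nat. Acad. Sci. USA 83 (1986), 3068--3071.

\bibitem[BKPPS]{BKPPS} G.~Bossard, A.~Kleinschmidt, J.~Palmkvist, C.~N.~Pope, E.~Sezgin, Beyond $E_{11}$, arXiv:1703.01305.

\bibitem[CCP]{CCP} L.~Carbone, M.~Cederwall, J.~Palmkvist, Generators and relations for Lie superalgebras of Cartan type, arXiv:1802.05767.

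\bibitem[CP1]{CP1} M.~Cederwall, J.~Palmkvist, Tensor hierarchy algebras and extended geometry I: Construction of the algebra, arXiv:1908.08695.

\bibitem[CP2]{CP2} M.~Cederwall, J.~Palmkvist, Tensor hierarchy algebra extensions of over-extended Kac-Moody algebras, arXiv:2103.02476.

\bibitem[CP3]{CP3} M.~Cederwall, J.~Palmkvist, Tensor hierarchy algebras and restricted associativity, arXiv:2207.12417.

\bibitem[CP4]{CP4} M.~Cederwall, J.~Palmkvist, Cartanification of contragredient Lie superalgebras, arXiv:2309.14423.

\bibitem[F]{F} I.~Frenkel, Representations of Kac-Moody algebras and dual resonance models, Lectures in Appl. Math. 21, AMS, 1985, 325--353.

\bibitem[HJP]{HJP} P.~Henry-Labord\`ere, B.~Julia, L.~Paulot, Borcherds symmetries in M-theory, JHEP 04 (2002), 049.

\bibitem[K]{K} V.~Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.

\bibitem[K2]{K2} V.~Kac, Vertex algebras for beginners, 2nd ed., AMS, 1998.

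\bibitem[MSV]{MSV} F.~Malikov, V.~Schechtman, A.~Vaintrob, Chiral de Rham complex, Comm. Math. Phys. 204 (1999), 439--473.

\bibitem[P]{P} J.~Palmkvist, The tensor hierarchy algebra, J. Math. Phys. 55 (2014), 011701.

\end{thebibliography}

\end{document}
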